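\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\title{Hedgehogs of least conformal capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Betsakos, Solynin and Vuorinen proved that, under a restriction on angles
and lengths, a hedgehog in the unit disk has the least conformal capacity
when each spike is replaced by the innermost interval of the same
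hyperbolic length. We give a short proof of this theorem, including the
cases of equality. We minimize the Dirichlet integral over all positions of
the spikes at once. One reflection and the maximum principle then show that
the spikes of a minimizer have no gaps. The argument also covers some
hedgehogs with acute angles and arbitrarily short spikes.
\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}
\begin{itemize}
\item $\D=\{z:\,|z|<1\}$, $\mathbb{T}=\partial\D$, and
$\overline{\D}_r=\{z:\,|z|\le r\}$ for $0\le r<1$.
\item $\ell(A)$ - length of $A$ in the hyperbolic metric
$2|dz|/(1-|z|^2)$.
\item $\Dir(u)=\int_\D|\nabla u|^2\,dx\,dy$ - Dirichlet integral of $u$.
\item $W=W_0^{1,2}(\D)$ - real Sobolev space with the norm $\Dir(u)^{1/2}$.
\item polar set - set of zero logarithmic capacity.
\item q.e. - everywhere except on a polar set.
\end{itemize}

\section{Introduction}

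This note is about the least conformal capacity of a compact set whose
intersections with several radii of $\D$ have prescribed hyperbolic
lengths. The conformal capacity $\capa(K)$ of a compact set $K\subset\D$ is
the infimum of $\Dir(u)$ over Lipschitz functions $u$ that vanish on
$\mathbb{T}$ and are at least $1$ on $K$.

\begin{definition}\label{hedgehog}
Fix $0\le r<1$ and $n\ge1$ distinct radial intervals
$I_k=\{te^{i\beta_k}:\,r\le t<1\}$. A \emph{hedgehog} is a union
$E=\cup_{k=0}^nE_k$ of a compact \emph{central body}
$E_0\subset\overline{\D}_r$, possibly empty, and compact \emph{spikes}
$E_k\subset I_k$, $k=1,\ldots,n$. We put $l_k=\ell(E_k)$ and
$$
E^*=E_0\cup E_1^*\cup\dots\cup E_n^*,
$$
where $E_k^*\subset I_k$ is the closed interval of hyperbolic length $l_k$
that starts at $re^{i\beta_k}$.
\end{definition}

\begin{problem}\label{problem}
When is it true that $\capa(E)\ge\capa(E^*)$, and when does equality hold?
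\end{problem}

This problem was studied by D.~Betsakos, A.~Solynin and M.~Vuorinen
\cite{BSV}. Let $\alpha_k\in(0,\pi]$ be the least angle between $I_k$ and
the other intervals, with $\alpha_1=\pi$ if $n=1$. Consider the condition
\begin{equation}\label{hyp}
l_k\ge 2\log\left(\frac{1-r}{1+r}\,\cot\frac{\alpha_k}{2}\right),
\qquad k=1,\ldots,n,
\end{equation}
where $\log0=-\infty$. The main theorem of \cite{BSV} on
Problem~\ref{problem} gives the inequality, and the cases of equality, when
\eqref{hyp} holds with $\min_j\alpha_j$ in place of $\alpha_k$. It appears
there in three forms: Theorem~3.26 for angles of at least $\pi/2$,
Theorem~3.30 for arbitrary angles, and Theorem~3.42 with a central
body.\footnote{Statements of \cite{BSV} are quoted by their labels in the
arXiv source. The printed numbers may differ slightly.}
Theorem~\ref{main} below contains all three. We do not treat the other
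questions of \cite{BSV}, such as the best distribution of the angles.

The proof in \cite{BSV} rests on the polarization theorem for condensers
\cite{Du} and on its equality statement, due to D.~Betsakos and
S.~Pouliasis \cite{BP}. It slides one interval, merges finitely many
intervals by induction, reaches compact sets by approximation, and recovers
the cases of equality by a separate argument. For acute angles a spike is
merged in part, polarized, and merged again. The procedure is then repeated
for each spike. As observed in \cite{BSV}, a contraction gives the
non-strict inequality when no angle is acute, but it is not available in
general. For Riesz capacities on a single Euclidean line, the inequality
and its cases of equality are proved by C.~Clark and R.~S.~Laugesen
\cite[Theorem~2]{CL}.

We do not deform $E$ into $E^*$. Instead, we minimize $\Dir(u)$ among
functions that are at least $1$ on $E_0$ and on \emph{some} subset of
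length $l_k$ of each $I_k$. If $v$ is a suitable polarization of a
minimizer $u$, then $u-v$ is a nonnegative harmonic function in a slit
halfplane, and it has a zero. Hence it vanishes, which rules out gaps in
the spikes. This one step gives both the inequality and the cases of
equality. It needs no approximation of sets, no induction, and no theorem
on the capacity of polarized sets.

The tools are not new. Polarization goes back to V.~Wolontis \cite{Wo} for
sets and to L.~Ahlfors \cite{Ah} for functions, and its use with the
Dirichlet integral is due to V.~Dubinin; see \cite{Du}, \cite{BrS}.
Reflections in geodesics orthogonal to a spike, and the geometric meaning
of \eqref{hyp}, come from \cite{BSV}. Polarizing a minimizer and applying
the maximum principle is the method used for symmetry problems by
T.~Bartsch, T.~Weth and M.~Willem \cite{BWW}; see also \cite{VW}.
Prescribing the measure of a level set, rather than the set itself, is
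familiar from the work of N.~Aguilera, H.~W.~Alt and L.~Caffarelli
\cite{AAC}.

Section~2 collects the standard facts that we use. Section~3 contains the
proof. In Section~4, which is not needed for the main theorem, we weaken
\eqref{hyp} for hedgehogs without a central body.

\section{Preliminary results on the Dirichlet integral}

Functions in $W$ are evaluated only at their Lebesgue points. Besides
Rellich's theorem, Weyl's lemma and the maximum principle, we use the
following textbook facts; see \cite[Chapters~2, 5 and 6]{AH} and
\cite[Chapters~2 and 4]{HKM}.

\begin{proposition}\label{facts}
The following hold.
\begin{enumerate}
\item The points of $\D$ that are not Lebesgue points of a given $u\in W$
form a polar set. A polar subset of a line has zero length.
\item If $u_j\to u$ in $W$, then a subsequence converges to $u$ q.e.
\item For every compact set $K\subset\D$,
$$
\capa(K)=\min\{\Dir(u):\,u\in W,\ u\ge1\text{ q.e. on }K\}.
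$$
\end{enumerate}
\end{proposition}

We write $u_K$ for the minimizer in (3). By (3), compact sets that differ
by a polar set, or by a hyperbolic isometry, have the same capacity. The
next two propositions are also well known, and we include their proofs.

\begin{proposition}\label{trace}
If $u_j\to u$ weakly in $W$, then on any given diameter of $\D$ a
subsequence converges to $u$ almost everywhere with respect to length.
\end{proposition}

\noindent\emph{Proof.}
Let the diameter be $(-1,1)$. For $w\in C_0^\infty(\D)$, integration of
$\partial(w^2)/\partial y$ over the upper halfdisk gives
$$
\int_{-1}^1w(x)^2\,dx\le2\,\|w\|_{L^2(\D)}\,\Dir(w)^{1/2}.
$$
This extends to all $w\in W$ by Proposition~\ref{facts} and Fatou's lemma.
For $w=u_j-u$ the right-hand side tends to $0$ by Rellich's theorem. Thus
$u_j\to u$ in $L^2(-1,1)$, and the claim follows.
\hfill$\Box$

\begin{proposition}\label{polarization}
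Let $H$ be an open hyperbolic halfplane bounded by a geodesic $\gamma$, and
let $\sigma$ be the reflection in $\gamma$. For $u\in W$ put
\begin{equation}\label{v}
v=\min\{u,u\circ\sigma\}\ \text{ in }H,\qquad
v=\max\{u,u\circ\sigma\}\ \text{ in }\sigma(H).
\end{equation}
Then $v\in W$ and $\Dir(v)=\Dir(u)$.
\end{proposition}

\noindent\emph{Proof.}
The function $u-u\circ\sigma\in W$ has zero trace on $\gamma$. Hence the
function $\varphi$ that equals $(u-u\circ\sigma)^+$ in $H$ and $0$
elsewhere belongs to $W$, and so does $v=u-\varphi+\varphi\circ\sigma$. We
have $v=u\circ\sigma$ on the $\sigma$-invariant set
$S=\{\varphi+\varphi\circ\sigma>0\}$ and $v=u$ off $S$. The gradients of
two Sobolev functions agree almost everywhere on the set where the
functions agree. Finally, $\int_S|\nabla(u\circ\sigma)|^2=\int_S|\nabla u|^2$
because $\sigma$ is anticonformal.
\hfill$\Box$

\medskip

Formula \eqref{v} holds at a point $z\notin\gamma$ whenever $z$ and
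$\sigma(z)$ are Lebesgue points of $u$.

We identify a point of $I_k$ with its hyperbolic distance from
$re^{i\beta_k}$ and write $[a,b]_k$ for intervals in this coordinate. Thus
$E_k^*=[0,l_k]_k$. For $m\ge0$, let $H_k(m)$ be the open halfplane that
contains $(m,\infty)_k$ and is bounded by the geodesic orthogonal to $I_k$
at $m$. Put $\tau=\log\frac{1+r}{1-r}$. By the trigonometry of right
triangles \cite[Section~7.11]{Be}, the point with argument $\beta_k+\theta$
at hyperbolic distance $t$ from the origin lies in $H_k(m)$ if and only if
\begin{equation}\label{halfplane}
\tanh t\,\cos\theta>\tanh(\tau+m).
\end{equation}
In particular, $H_k(m)$ never meets $\overline{\D}_r$. Condition
\eqref{hyp} can be rewritten as $\tanh(\tau+l_k/2)\ge\cos\alpha_k$, so it
implies that
\begin{equation}\label{geom}
H_k(m)\cap I_j=\emptyset\qquad\text{for all }m\ge l_k/2\text{ and }j\ne k.
\end{equation}

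\section{Hedgehogs with spikes of prescribed lengths}

Fix a hedgehog $E$ and a number $M<\infty$ such that $E_k\subset[0,M]_k$
for $k=1,\ldots,n$. For $u\in W$, let $A_k(u)$ be the set of Lebesgue
points of $u$ in $[0,M]_k$ at which $u\ge1$. We call $u$ a
\emph{competitor} if
$$
u\ge1\ \text{ q.e. on }E_0\qquad\text{and}\qquad
\ell(A_k(u))\ge l_k,\quad k=1,\ldots,n.
$$
For example, $u_E$ is a competitor. A competitor with the least Dirichlet
integral is called \emph{extremal}.

\begin{lemma}\label{exist}
Extremal functions exist. Every extremal function $u$ satisfies $u\le1$,
and it is harmonic in $\D\setminus K$ for every compact set $K\supset E_0$
such that $\ell(A_k(u)\cap K)\ge l_k$ for all $k$.
\end{lemma}

\noindent\emph{Proof.}
Take a minimizing sequence $u_j$. By Proposition~\ref{trace}, we may assume
that it converges to some $u$ weakly in $W$ and almost everywhere on each
$I_k$. The condition on $E_0$ defines a convex subset of $W$, which is
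closed by Proposition~\ref{facts}(2) and hence weakly closed. So $u$
satisfies this condition. The points that lie in $A_k(u_j)$ for infinitely
many $j$ form a set of length at least $l_k$, because $M<\infty$, and
almost all of them lie in $A_k(u)$. Thus $u$ is a competitor. It is
extremal since $\Dir(u)\le\liminf\Dir(u_j)$.

Now let $u$ be any extremal function. Since $\min\{u,1\}$ is a competitor
and $\Dir(u)=\Dir(\min\{u,1\})+\Dir((u-1)^+)$, we have $u\le1$. Since
$u+\psi$ is a competitor for every $\psi\in C_0^\infty(\D\setminus K)$,
Weyl's lemma shows that $u$ is harmonic in $\D\setminus K$.
\hfill$\Box$

\medskip

Given an extremal function $u$, let $b_k$ be the least nonnegative number
such that
$$
\ell(A_k(u)\cap[0,b_k]_k)=l_k.
$$
Clearly $b_k\ge l_k$, and $b_k=0$ if $l_k=0$. The following lemma is the
main step.

\begin{lemma}\label{nogaps}
Let $u$ be extremal, and let $k$ be such that $l_k>0$ and
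\begin{equation}\label{sep}
H_k(b_k/2)\cap[0,b_j]_j=\emptyset\qquad\text{for all }j\ne k.
\end{equation}
Then $u=1$ q.e. on $[b_k-l_k,b_k]_k$. If, in addition, $E_0$ is not polar
or $l_j>0$ for some $j\ne k$, then $b_k=l_k$.
\end{lemma}

\noindent\emph{Proof.}
Put $b=b_k$ and $F=E_0\cup\bigcup_{j\ne k}[0,b_j]_j$. Let $x\in(0,b)_k$ and
$p\in F\cup[0,x)_k$ be Lebesgue points of $u$. We claim that
\begin{equation}\label{claim}
u(p)=1\quad\text{implies}\quad u(x)=1.
\end{equation}

(a) Let $c$ be the coordinate of $p$ if $p\in I_k$, and let $c=0$
otherwise. Then $0\le c<x$. By the minimality of $b$, there is a point
$y\in A_k(u)$ with $x<y<b$ and $b-y<x-c$. For $m=(x+y)/2$ we have
$$
0\le c<2m-b<m<b.
$$
Define $\sigma$ and $v$ as in Proposition~\ref{polarization} with
$H=H_k(m)$. The reflection $\sigma$ acts on $[2m-b,b]_k$ by
$t\mapsto2m-t$, so it interchanges $x$ and $y$.

Since $m>b/2$, condition \eqref{sep} shows that $F\cup[0,2m-b]_k$ lies in
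$\sigma(H)$. Hence $v\ge u$ q.e. on this set. On $[2m-b,b]_k$, the passage
from $u$ to $v$ keeps or interchanges the values at almost every pair of
points $t$, $2m-t$. Therefore $v\ge1$ q.e. on $E_0$ and
$\ell(A_j(v)\cap[0,b_j]_j)\ge l_j$ for every $j$, including $j=k$. As
$\Dir(v)=\Dir(u)$, the function $v$ is extremal too.

(b) By Lemma~\ref{exist} with $K=F\cup[0,b]_k$, both $u$ and $v$ are
harmonic in the slit halfplane
$$
G=H\setminus(m,b]_k,
$$
which is connected. By \eqref{v}, $u-v\ge0$ in $G$. The point $p$ lies in
$\sigma(H)$ but not in $[2m-b,m)_k$, so $\sigma(p)\in G$. If $u(p)=1$,
then, since $u\le1$,
$$
v(\sigma(p))=\min\{u(\sigma(p)),1\}=u(\sigma(p)).
$$
The maximum principle gives $u=v$ in $G$. This means that
$u\le u\circ\sigma$ almost everywhere in $H$. The point $y\in H$ is a
Lebesgue point of both sides, so $1=u(y)\le u(x)\le1$. This proves
\eqref{claim}.

(c) Let $a=\inf A_k(u)$. For $x\in(a,b)_k$ we can apply \eqref{claim} with
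$p\in A_k(u)$, $p<x$. So $u=1$ q.e. on $[a,b]_k$, and $b-a=l_k$ by the
definition of $b$. Under the additional assumption, $u(p)=1$ at some
Lebesgue point $p\in F$. Then \eqref{claim} applies to every Lebesgue point
$x\in(0,b)_k$, and so $a=0$.
\hfill$\Box$

\begin{theorem}\label{main}
Let $E$ be a hedgehog that satisfies \eqref{hyp}. Then
\begin{equation}\label{ineq}
\capa(E)\ge\capa(E^*).
\end{equation}
Equality holds if and only if at least one of the following is true:
\begin{enumerate}
\item[(i)] $E_k$ and $E_k^*$ differ by a polar set for each $k=1,\ldots,n$;
\item[(ii)] the whole set $E$ differs by a polar set from a single closed
interval lying on one of the $I_k$.
\end{enumerate}
\end{theorem}

\noindent\emph{Proof.}
Let $u$ be any extremal function, and put
$$
K=E_0\cup\bigcup_{k=1}^n[b_k-l_k,b_k]_k.
$$
By \eqref{geom}, condition \eqref{sep} holds for every $k$. So
Lemma~\ref{nogaps} shows that $u=1$ q.e. on $K$. It also shows that either
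$K=E^*$, or else $E_0$ is polar and exactly one $l_k$ is positive. In the
latter case $K$ and $E^*$ are, up to polar sets, intervals on $I_k$ of the
same hyperbolic length. In both cases
$$
\capa(E)=\Dir(u_E)\ge\Dir(u)\ge\capa(K)=\capa(E^*).
$$

Suppose that equality holds in \eqref{ineq}. Then $u_E$ is extremal, and we
may take $u=u_E$ above. Thus $u=1$ q.e. on $E\cup K$. By
Lemma~\ref{exist}, $u$ is harmonic off $E$ and off $K$, and hence in
$$
\Omega=\{z:\,r<|z|<1\}\setminus(E\cap K).
$$
This set is an annulus with parts of the radial segments $[0,M]_k$
removed. So it is connected and contains a ring adjacent to $\mathbb{T}$.
Since $u\in W$, it is not identically $1$ in that ring, and the maximum
principle gives $u<1$ in $\Omega$. The symmetric difference of $E$ and $K$
lies in $\Omega$, except possibly for the points $re^{i\beta_k}$. It is
therefore polar. This gives (i) if $K=E^*$, and (ii) otherwise.

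Conversely, in cases (i) and (ii) the sets $E$ and $E^*$ agree up to a
polar set and a hyperbolic isometry, so their capacities are equal.
\hfill$\Box$

\begin{rem}
Since $\alpha_k\ge\min_j\alpha_j$, the case $r>0$ contains
\cite[Theorem~3.42]{BSV} and the case $r=0$ contains
\cite[Theorem~3.30]{BSV}. If no angle is acute, then \eqref{hyp} holds
automatically, and we obtain \cite[Theorem~3.26]{BSV}. The case $n=1$,
$r=0$ gives, after a M\"obius map, \cite[Lemma~3.4]{BSV} and the answer to
\cite[Problem~1.9]{BSV}.

Alternative (ii) can occur only if at most one of the sets
$E_0,\ldots,E_n$ is not polar. This degenerate case is recorded in
\cite[Lemma~3.4]{BSV} but is left out of the three theorems. It has to be
included, because a lone interval keeps its capacity when it slides along
its radius.
\end{rem}

\section{Hedgehogs with short spikes}

Lemma~\ref{nogaps} asks only that the halfplane miss the other spikes of
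the extremal function, not the whole intervals $I_j$. For $r=0$ this allows
us to weaken \eqref{hyp}, which then reads $\cos\alpha_k\le\tanh(l_k/2)$.

\begin{theorem}\label{short}
Let $r=0$, $n\ge2$, and $l_k>0$ for all $k$. Let $\alpha_{jk}\in(0,\pi]$ be
the angle between $I_j$ and $I_k$, and suppose that
\begin{equation}\label{weak}
\tanh l_j\,\cos\alpha_{jk}\le\tanh(l_k/2)\qquad\text{for all }j\ne k.
\end{equation}
Then $\capa(E)\ge\capa(E^*)$. Equality holds if and only if $E_k$ and
$E_k^*$ differ by a polar set for each $k$.
\end{theorem}

\noindent\emph{Proof.}
Let $u$ be any extremal function. Choose $k$ for which the ratio $b_k/l_k$
is largest, and call this ratio $\lambda$, so that $\lambda\ge1$. We verify
\eqref{sep} for this $k$. By \eqref{halfplane}, only indices $j\ne k$ with
$\alpha_{jk}<\pi/2$ matter. For such $j$ we must show that
$P(b_j)\le b_k/2$, where
$$
P(t)=\operatorname{artanh}(\tanh t\,\cos\alpha_{jk}),\qquad
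P'(t)=\frac{\cos\alpha_{jk}}{1+\sin^2\alpha_{jk}\,\sinh^2t}.
$$
The function $P$ is increasing and concave for $t\ge0$, and $P(0)=0$.
Hence, by \eqref{weak},
$$
P(b_j)\le P(\lambda l_j)\le\lambda P(l_j)\le\lambda l_k/2=b_k/2.
$$
Lemma~\ref{nogaps} now gives $\lambda=1$, so $b_j=l_j$ for all $j$. By
\eqref{halfplane} and \eqref{weak}, condition \eqref{sep} then holds for
every index. The proof of Theorem~\ref{main} used \eqref{hyp} only to
obtain \eqref{sep}, so it applies here. Alternative (ii) is impossible,
since two spikes have positive length.
\hfill$\Box$

\begin{example}
Suppose that all spikes have the same length $l>0$ and all angles are at
least $\pi/3$. Since $\frac12\tanh l\le\tanh(l/2)$, Theorem~\ref{short}
applies for every $l$. If one of the angles equals $\pi/3$, condition
\eqref{hyp} would require $l\ge\log3$.
\end{example}

Without some restriction on lengths and angles, \eqref{sep} may fail, and
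our argument does not apply. The following special case of
\cite[Problem~5.29]{BSV} is not settled here.

\begin{problem}
Does \eqref{ineq} hold for every hedgehog with $r=0$?
\end{problem}

\end{document}
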